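\documentclass[onecollarge,natbib]{svjour2}
\bibpunct{[}{]}{;}{n}{}{,}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Collective modes of the trapped unitary Fermi gas: \\
bulk and surface corrections to the whole spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Collective modes of the trapped unitary Fermi gas}
\institute{}
\maketitle

\begin{abstract}
We study the collective modes of $N$ fermions at unitarity, described by superfluid hydrodynamics with a von Weizs\"acker gradient term. First we prove that, for every mode in every harmonic trap, the squared frequency equals its Thomas-Fermi value plus a bulk term of order $N^{-2/3}$ and a surface term of order $N^{-7/9}$, with an error $O(N^{-1})$. Both coefficients are explicit, and the surface enters through a single constant. Then we evaluate the coefficients in closed form for all the modes of a spherical trap. The surface term lowers every frequency except those of the dipole and breathing modes. For the quadrupole mode it still cancels a fifth of the bulk term at $N=10^6$. Finally, we treat the scissors mode of an anisotropic trap.
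\end{abstract}

\section{Introduction}

A dilute two-component Fermi gas with infinite scattering length is superfluid at zero temperature, and its equation of state is that of the ideal gas multiplied by a number $\xi$ \cite{giorgini}. The frequencies of its collective oscillations in a trap are among its most accurately measured properties. In the Thomas-Fermi (TF) approximation they do not depend on the number $N$ of atoms \cite{stringari,bruun}. A dependence on $N$ appears in the extended Thomas-Fermi (ETF) theory of Salasnich and Toigo \cite{toigo}, which includes a von Weizs\"acker gradient energy with coefficient $\lambda$. Salasnich and collaborators have computed a few low-lying ETF frequencies numerically \cite{anci,comaron}, and Ref. \cite{source} gives a Gaussian variational formula for the quadrupole mode. That formula comes without an error estimate.

The difficulty lies at the edge of the cloud, where the gradient term is not a small perturbation. For Bose condensates the surface layer was described by Dalfovo, Pitaevskii and Stringari \cite{dps}, and Fetter and Feder \cite{fetter} included it in the mode equations by formal matching. Gallo and Pelinovsky \cite{gallo2} and Karali and Sourdis \cite{karali} justified the layer for the Bose ground state, and Ref. \cite{gallo1} studies the convergence of the eigenvalues in one dimension. For the unitary gas, effective field theory \cite{son,manes} predicts a bulk term $N^{2/3}$ and an edge term $N^{5/9}$ in the ground-state energy; the edge operators were classified by Hellerman and Swanson \cite{hellerman}. Beane {\it et al.} have obtained bulk corrections to the high-frequency spectrum by a WKB expansion \cite{beane1}, and have shown that the bulk series of the grand potential terminates in a harmonic trap, so that all higher orders come from the edge \cite{beane2}. Very recently Le \cite{le} has studied the ETF surface layer of a self-bound unitary gas, deriving formally its energy and its short-wavelength surface waves and computing the surface constant numerically.

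In this paper we determine every ETF frequency, in any harmonic trap, with a proved error $O(N^{-1})$. The general result is Eq. (\ref{main}), and its closed form for a spherical trap is given by Eqs. (\ref{sph})--(\ref{bkl}). To our knowledge the surface term of the frequencies, the closed formulas and the error bound are new. The use of a layer profile for the ground state is taken from the works just quoted. The new ingredients are an exact identity for the linearized operator and an explicit solution for the deformation of the layer during the oscillation.

\section{Extended superfluid hydrodynamics in a harmonic trap}

The ETF equations for the density $n$ and the irrotational velocity ${\bf v}$ are \cite{source}
\begin{gather}
\partial_t n+\nabla\cdot(n{\bf v})=0 , \\
m\,\partial_t{\bf v}+\nabla\Big[-\lambda\frac{\hbar^2}{2m}\frac{\Delta\sqrt n}{\sqrt n}
+\xi\frac{\hbar^2}{2m}(3\pi^2n)^{2/3}+U+\frac m2v^2\Big]=0 ,
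\end{gather}
with $\xi,\lambda>0$. We take $U=\frac12m\omega^2\sum_i\omega_i^2x_i^2$, where the ratios $\omega_i>0$ are fixed and $\omega_1\omega_2\omega_3=1$. Let $\mu$ be the chemical potential. We measure time in units of $1/\omega$, length in units of $(2\mu/m\omega^2)^{1/2}$, and density in units of $(2m\mu/\xi\hbar^2)^{3/2}/3\pi^2$. The ground-state density $\rho=u^2$ then satisfies
\beq
\ep^2\Delta u+Xu-u^{7/3}=0,\qquad X=1-\sum_i\omega_i^2x_i^2,\qquad
\ep=\frac{\sqrt\lambda\,\hbar\omega}{2\mu}.
\label{gs}
\eeq
As is standard, $u$ is unique, positive and smooth, and decays with its derivatives faster than any power. The number of atoms is $N=(\lambda/\xi)^{3/2}(3\pi^2\ep^3)^{-1}\int\rho$. Equation (\ref{gs}) gives $\int\rho^{5/3}\le\int X\rho$, so $\int\rho$ is bounded and $N\to\infty$ implies $\ep\to0$. From Eq. (\ref{mom}) below, $\int\rho=\pi^2/8+O(\ep^{5/3})$, and therefore
\beq
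\ep=\frac{\sqrt{\lambda/\xi}}{2\,(3N)^{1/3}}\,\big[1+O(N^{-5/9})\big].
\label{epsN}
\eeq

We introduce the operators
\beq
L_-=-\ep^2\Delta-X+u^{4/3},\qquad L_+=L_-+\tfrac43u^{4/3}.
\eeq
Since $L_-u=0$ and $u>0$, one has $L_-\ge0$. For a small oscillation with density $\rho(1+s)$ and velocity $\nabla\phi$, the linearized equations are $\partial_ts=A\phi$ and $\partial_t\phi=-Bs$, where
\beq
A=-\frac1\rho\nabla\cdot\rho\nabla=\frac1{\ep^2}\,u^{-1}L_-u,\qquad
B=\frac{\ep^2}4A+\frac13u^{4/3}=\frac14\,u^{-1}L_+u .
\eeq
A mode of frequency $\Omega$, in units of $\omega$, thus solves $BA\phi=\Omega^2\phi$ up to an additive constant.

It is convenient to use the static response instead of $BA$. We set $\la\phi,\psi\ra=\int\rho\,\phi\psi$, $(\phi,\psi)=\int\rho\,\nabla\phi\cdot\nabla\psi$ and $\|\phi\|^2=(\phi,\phi)$. The static response at fixed $N$ is
\beq
\chi(\phi,\psi)=\la\phi,B^{-1}\psi\ra-
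\frac{\la\phi,B^{-1}1\ra\la1,B^{-1}\psi\ra}{\la1,B^{-1}1\ra},
\label{chi}
\eeq
so that $\chi(\psi,\psi)=\min_c\la\psi-c,B^{-1}(\psi-c)\ra$. On the space of functions with $\|\phi\|<\infty$, taken modulo constants, the relation $(\phi,K\psi)=\chi(\phi,\psi)$ defines a positive self-adjoint operator $K$. It is compact because $L_-$ has discrete spectrum. The mode equation is equivalent to $K\phi=\Omega^{-2}\phi$, and we list the frequencies as $0<\Omega_1\le\Omega_2\le\dots$

\section{Collective modes at large $N$}

In the TF approximation $\rho=X^{3/2}$ in the ellipsoid $D=\{X>0\}$, and $BA$ reduces to
\beq
{\cal H}=-\tfrac13X^{-1/2}\nabla\cdot X^{3/2}\nabla=-\tfrac12\nabla X\cdot\nabla-\tfrac13X\Delta .
\eeq
This operator is symmetric with the weight $X^{1/2}$ and does not raise the degree of a polynomial. Hence it has a complete orthogonal system of polynomial eigenfunctions $1,\phi_1,\phi_2,\dots$, with eigenvalues $0<\Lambda_1\le\Lambda_2\le\dots$ for the nonconstant ones. These tend to infinity: after rescaling $D$ to a ball, min-max bounds them below by $\min_i\omega_i^2$ times the spherical eigenvalues (\ref{TF}).

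For a polynomial $\phi$ we define
\begin{gather}
S_{ij}=\partial_i\partial_j\phi,\qquad d=\Delta\phi,\qquad T_{ij}=S_{ij}-\tfrac13d\,\delta_{ij},\\
M=2TS-(\nabla\phi\cdot\nabla)T-\tfrac13(\nabla\phi\otimes\nabla d+\nabla d\otimes\nabla\phi),\\
M_0=-\tfrac12\partial_i\partial_j(d\,T_{ij})+\tfrac12\nabla\cdot(d\nabla d)+\tfrac14\nabla\phi\cdot\nabla\Delta d ,
\end{gather}
where repeated indices are summed. With ${\bf e}$ the unit normal of $\partial D$, $M_\perp={\bf e}\cdot M{\bf e}$ and $T_\perp={\bf e}\cdot T{\bf e}$, we introduce three quadratic forms in $\phi$:
\begin{align}
{\cal N}&=\int_DX^{3/2}|\nabla\phi|^2,\\
{\cal V}&=\int_D\Big(\tfrac9{16}X^{-1/2}\,\nabla X\cdot M\nabla X+X^{3/2}M_0\Big),\label{V}\\
{\cal S}&=\oint_{\partial D}|\nabla X|^{4/3}\Big(M_\perp+\tfrac13T_\perp^2\Big).\label{S}
\end{align}
The surface layer is described by the solution $\nu(z)$ of
\beq
\nu''+z\nu-\nu^{7/3}=0,\qquad \nu(-\infty)=0,\qquad \nu\sim z^{3/4}\quad(z\to+\infty),
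\label{nu}
\eeq
and enters only through the number
\beq
\gamma=\int_{-\infty}^0\nu'^2\,dz+\int_0^\infty\Big(\nu'^2-\tfrac9{16}z^{-1/2}\Big)dz .
\eeq

\medskip
\noindent{\bf Main result.} {\it One has $\gamma<0$. If $\Lambda_j$ is a simple eigenvalue of ${\cal H}$, then as $N\to\infty$
\beq
\Omega_j^2=\Lambda_j+\ep^2\,\frac{{\cal V}(\phi_j)}{{\cal N}(\phi_j)}
+\gamma\,\ep^{7/3}\,\frac{{\cal S}(\phi_j)}{{\cal N}(\phi_j)}+O(\ep^3).
\label{main}
\eeq
If $\Lambda_j$ is degenerate, the corresponding shifts $\Omega^2-\Lambda_j$ are, up to $O(\ep^3)$, the eigenvalues of $\ep^2{\cal V}+\gamma\ep^{7/3}{\cal S}$ relative to ${\cal N}$ on the eigenspace. The same statements hold within each symmetry sector of the trap.}
\medskip

By Eq. (\ref{epsN}) the three powers of $\ep$ are $N^{-2/3}$, $N^{-7/9}$ and $N^{-1}$, and $\ep$ may be replaced by its leading value. The constant in the remainder depends on the mode and on the $\omega_i$. The proof occupies the next three sections, where $c$ and $C$ denote positive constants independent of $\ep$.

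\section{Ground state and surface layer}

We begin with the profile. Hastings and McLeod \cite{hm} proved that for each $\alpha>0$ the equation $f''=xf+f|f|^\alpha$ has a unique solution with $f(+\infty)=0$ and $f\sim(-x)^{1/\alpha}$ at $-\infty$. This solution is positive and is asymptotic to a multiple of ${\rm Ai}(x)$ at $+\infty$. The case $\alpha=4/3$, $x=-z$, gives $\nu$. In particular, $\nu$ and its derivatives decay faster than exponentially at $-\infty$.

Let ${\cal L}=-\partial_z^2-z+\frac73\nu^{4/3}$. From ${\cal L}\nu'=\nu$ and ${\cal L}\nu=\frac43\nu^{7/3}$ one finds
\beq
{\cal L}g=-3\nu'',\qquad g=z\nu'-\tfrac34\nu .
\label{g}
\eeq
As $z\to+\infty$ we have
\beq
\nu-z^{3/4},\ g=O(z^{-9/4}),\quad \nu'-\tfrac34z^{-1/4}=O(z^{-13/4}),\quad
g'=O(z^{-7/4}),\quad \nu'',\ g''=O(z^{-5/4}).
\label{tails}
\eeq
Indeed, suppose that $f$ grows at most polynomially and that $-f''+Wf=O(z^{-5/4})$, with $W\ge z$ at large $z$. The maximum principle gives $|f|\le Cz^{-9/4}+\eta z^p$ for a large $p$ and every $\eta>0$, so $f=O(z^{-9/4})$. This applies to $f=\nu-z^{3/4}$, for which $W\sim\frac43z$. Equation (\ref{nu}) then bounds $\nu''$, so the argument also applies to $f=g$. The bounds on $\nu'$ and $g''$ follow from Eq. (\ref{g}), and the bound on $g'$ by interpolation.

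Integrating by parts up to $z=Z$, where the terms in $Z^{1/2}$ cancel, we get
\beq
\int g\,\nu''\,dz=\frac\gamma4,\qquad\mbox{hence}\qquad
\gamma=-\frac43\int g\,{\cal L}g\,dz<0 .
\label{gamma}
\eeq
The sign follows because ${\cal L}-\frac43\nu^{4/3}$ annihilates the positive function $\nu$ and is therefore nonnegative.

We now turn to the three-dimensional ground state. We set
\beq
\delta=\ep^{2/3},\qquad y=\max(X,0)+\delta,\qquad \sigma=(X^2+\delta^2)^{1/2},\qquad
\|f\|_E^2=\int\big(\ep^2|\nabla f|^2+\sigma f^2\big).
\eeq
The dual norm satisfies $\|f\|_{E'}^2\le\int f^2/\sigma$. Our first claim is
\beq
u\le Cy^{3/4}\ \ \mbox{everywhere},\qquad u\ge c\,y^{3/4}\ \ \mbox{for } X\ge-\delta .
\label{bounds}
\eeq
For the upper bound take $f=(X+\sigma)^{3/4}$, which obeys $\ep^2\Delta f/f\le C\delta^3(1+\sigma)/\sigma^2\le C\delta$. At a maximum of $u/f$ one has $u^{4/3}-X=\ep^2\Delta u/u\le C\delta$. Since $X+C\delta\le C'(X+\sigma)$, the maximum is bounded.

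For the lower bound let $X_0=X({\bf x}_0)\ge C_0\delta$, with $C_0$ large. Let $f$ be the first Dirichlet eigenfunction of a ball of center ${\bf x}_0$ and radius $cX_0$ on which $X\ge X_0/2$. At a maximum of $f/u$ one has $u^{4/3}\ge X_0/2-C\delta^3/X_0^2\ge X_0/4$. Since $f$ is largest at the center, $u({\bf x}_0)\ge(X_0/4)^{3/4}$. Finally, $|\Delta u|\le C\delta^{-2}u$ for $|X|\le2C_0\delta$, and Harnack's inequality on the scale $\delta$ extends the bound to $X\ge-\delta$.

Let $Y\ge0$ be any function with $Y\ge cy$ for $X\ge-\delta$. Since $L_-\ge0$, for a small fixed $\theta>0$ we have
\beq
L_-+Y\ \ge\ \theta(-\ep^2\Delta-X)+Y\ \ge\ c\,(-\ep^2\Delta+\sigma).
\label{coer}
\eeq
This applies to $L_+$, and gives $\|L_+^{-1}f\|_E\le C\|f\|_{E'}$.

Next we compare $u$ with
\beq
u_a=(q\delta)^{3/4}\nu(z),\qquad z=\frac X{q\delta},\qquad q=(|\nabla X|^2+X^2)^{1/3}.
\eeq
The function $q$ is smooth and bounded away from zero. We extend the normal to all space as ${\bf e}=q^{-1/2}\nabla(X/q)$, so that $|{\bf e}|^2-1$ is a smooth multiple of $X$.

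Below, $P$ stands for any smooth function, independent of $\ep$, that grows at most polynomially together with its derivatives. The symbol $O_s$ denotes a function bounded by $C(1+z)^s$ for $z\ge0$ and decaying faster than exponentially for $z\to-\infty$, uniformly in $\ep$. Since $|{\bf x}|\le C(1+|z|)^{3/2}$ and $\delta z\le C$, we have $PO_s=O_s$ and $\delta O_s=O_{s-1}$. If $f$ is locally integrable, is $O(z^{-7/2})$ at $+\infty$ and decays exponentially at $-\infty$, the coarea formula in the variable $X/q$ gives
\beq
\int Pf(z)\,d^3x=\delta\oint_{\partial D}Pq^{-1/2}\int f\,dz+O(\delta^2).
\label{layer}
\eeq
In the same way, using $\sigma\ge c\delta(1+|z|)$, one finds $\|O_s\|_{E'}\le C$ for $s<0$.

For $f=\nu$ or $f=g$, and $F=P(q\delta)^{3/4}f(z)$, the chain rule and Eq. (\ref{tails}) give
\beq
\begin{split}
\ep^2\partial_i\partial_jF&=P(q\delta)^{7/4}e_ie_jf''+\delta^{11/4}O_{-1/4},\\
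\ep^2\Delta F&=P(q\delta)^{7/4}f''+\delta^{11/4}O_{-1/4}.
\end{split}
\label{chain}
\eeq
Hence the difference $h=u-u_a$ satisfies
\beq
(L_-+Y)h=\ep^2\Delta u_a+Xu_a-u_a^{7/3}=\delta^{11/4}O_{-1/4},\qquad
Y=u_a\frac{u^{4/3}-u_a^{4/3}}{u-u_a}\ge u_a^{4/3}.
\eeq
We multiply by $P^2h$, with $P$ a power of $1+|{\bf x}|^2$, and use Eq. (\ref{coer}). The commutator term $\ep^2\int|\nabla P|^2h^2\le C\delta^2\|Ph\|_E^2$ can be absorbed, and we obtain for every $P$
\beq
\|Ph\|_E\le C\delta^{11/4}.
\label{h}
\eeq

We shall need two consequences. For a symmetric polynomial matrix $M$,
\begin{align}
\int P\rho&=\int_DPX^{3/2}+O(\delta^{5/2}),\label{mom}\\
\int\nabla u\cdot M\nabla u&=\frac9{16}\int_D\frac{\nabla X\cdot M\nabla X}{X^{1/2}}
+\gamma\,\delta^{1/2}\oint_{\partial D}|\nabla X|^{4/3}M_\perp+O(\delta^{3/2}).\label{kin}
\end{align}
The first holds because $\nu^2-\max(z,0)^{3/2}$ is integrable and $h$ contributes $O(\delta^{11/4})$. In the second, $h$ contributes $-2\int h\,\nabla\cdot(M\nabla u_a)+\int\nabla h\cdot M\nabla h$. This is $O(\delta^{3/2})$ by Eq. (\ref{h}), since $\nabla\cdot(M\nabla u_a)=\delta^{-5/4}O_{-5/4}$. Moreover,
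\beq
\nabla u_a=(q\delta)^{-1/4}\nu'\,\nabla X-(q\delta)^{3/4}g\,\nabla q/q .
\eeq
The terms containing $g$ contribute $O(\delta^{3/2})$. In the remaining term we subtract $\frac9{16}z^{-1/2}$ from $\nu'^2$ for $z>0$ and apply Eq. (\ref{layer}), noting that $q^2=|\nabla X|^{4/3}$ on $\partial D$.

\section{Response of the surface layer}

Let $\phi$ be a polynomial with ${\cal H}\phi=\Lambda\phi$, $\Lambda>0$. One has $uA\phi=-2\nabla\phi\cdot\nabla u-ud$, and Eq. (\ref{gs}) implies $L_+\nabla u=u\nabla X$ and $L_+u=\frac43u^{7/3}$. The product rule, together with $u^{4/3}=X+\ep^2\Delta u/u$, then yields the exact identity
\beq
BA\phi=\Lambda\phi+R,\qquad
uR=\ep^2\Big(T_{ij}\partial_i\partial_ju+\nabla d\cdot\nabla u+\tfrac14u\,\Delta d\Big).
\label{exact}
\eeq
Since $\la1,A\phi\ra=0$, we have $\chi(\psi,BA\phi)=(\psi,\phi)$ for every $\psi$. Substituting $\Lambda\phi=BA\phi-R$ we find
\begin{align}
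\Lambda\,\chi(\psi,\phi)&=(\psi,\phi)-\chi(\psi,R),\label{id1}\\
\Lambda^2\chi(\phi,\phi)&=\Lambda\|\phi\|^2-\la A\phi,R\ra+\chi(R,R).\label{id2}
\end{align}
We now evaluate the three terms containing $R$.

The first is $\la A\phi,R\ra=\int(uA\phi)(uR)$. Using $\partial_iT_{ij}=\frac23\partial_jd$ and integrating by parts,
\begin{align*}
\int(\nabla\phi\cdot\nabla u)\,T_{ij}\partial_i\partial_ju&=
\int\nabla u\cdot\Big[\tfrac12d\,T+\tfrac12(\nabla\phi\cdot\nabla)T-TS-\tfrac23\nabla\phi\otimes\nabla d\Big]\nabla u,\\
\int u\,d\,T_{ij}\partial_i\partial_ju&=-\int d\,\nabla u\cdot T\nabla u+\frac12\int\rho\,\partial_i\partial_j(d\,T_{ij}).
\end{align*}
In the other terms we write $u\nabla u=\frac12\nabla\rho$ wherever possible and integrate by parts. The sum is
\beq
\la A\phi,R\ra=\ep^2\int(\nabla u\cdot M\nabla u+M_0\rho).
\label{parts}
\eeq
By Eqs. (\ref{mom}) and (\ref{kin}),
\beq
\la A\phi,R\ra=\ep^2{\cal V}+\gamma\,\ep^{7/3}\oint_{\partial D}|\nabla X|^{4/3}M_\perp+O(\ep^3).
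\label{first}
\eeq

The second term, $\chi(R,R)$, looks like a correction of order $\ep^4$. It is in fact of order $\ep^{7/3}$, because the strain $T_\perp$ changes the width of the layer. This deformation is given by Eq. (\ref{g}). We define
\beq
w=-\tfrac13T_\perp(q\delta)^{3/4}g(z),\qquad F_0=T_\perp(q\delta)^{7/4}\nu''(z),
\eeq
and claim that
\beq
\|uR-F_0\|_{E'}+\|L_+w-F_0\|_{E'}\le C\delta^{11/4}.
\label{corr}
\eeq
If $u$ is replaced by $u_a$ in $uR$ and in $L_+$, this follows from Eqs. (\ref{chain}) and (\ref{g}). The part of $uR$ containing $h$ has $E'$ norm at most $C\|Ph\|_E$, after one integration by parts. The remaining part of $L_+w$ is $\frac73(u^{4/3}-u_a^{4/3})w$, which is bounded by $Cy^{1/4}\delta^{3/4}|h|\le C\sigma|h|$. Both are controlled by Eq. (\ref{h}), and the claim is proved. It follows that
\beq
uB^{-1}R=4w+w_1,\qquad \|w_1\|_E\le C\delta^{11/4}.
\label{BR}
\eeq
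From Eqs. (\ref{tails}) and (\ref{corr}), $\|w\|_E$ and $\|uR\|_{E'}$ are $O(\delta^{7/4})$. Therefore, by Eqs. (\ref{layer}) and (\ref{gamma}),
\beq
\la R,B^{-1}R\ra=4\int wF_0+O(\delta^{9/2})
=-\frac\gamma3\,\ep^{7/3}\oint_{\partial D}|\nabla X|^{4/3}T_\perp^2+O(\ep^3).
\label{second}
\eeq

For the third term, $\chi(\psi,R)$, we need a Hardy inequality uniform in $\ep$. If $\bar\psi$ is the average of $\psi$ over $\{X>1/2\}$, then
\beq
\int\frac{\rho\,\psi^2}{y^2}\le C\big(\|\psi\|^2+\bar\psi^2\big).
\label{hardy}
\eeq
On $\{X>1/2\}$ this is Poincar\'e's inequality. For $-\delta<X<3/4$, Eq. (\ref{bounds}) shows that $\rho$ and $y$ are comparable to $\zeta^{3/2}$ and $\zeta$, where $\zeta=X+2\delta$. Along each ray we apply
$\int\zeta^{-1/2}f^2d\zeta\le16\int\zeta^{3/2}f'^2d\zeta$,
which follows from one integration by parts when $f$ vanishes at the upper end. Here $f$ is $\psi$ times a cutoff varying in $1/2<X<3/4$. For the exterior let $f=\eta\psi$, where $\eta=1$ for $X\le-\delta$, $\eta=0$ for $X\ge0$, and $|\nabla\eta|\le C/\delta$. Since $u^{4/3}-X\ge c\delta$ for $X\le0$,
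\[
\ep^2\|f\|^2=\int uf\,L_-(uf)\ge c\,\delta\int\rho f^2 .
\]
The term with $\nabla\eta$ in $\|f\|^2$ is supported in $-\delta<X<0$ and has just been bounded. This proves Eq. (\ref{hardy}).

Now $\int y^2w^2\le C\delta^{9/2}$, because $(1+z^2)g^2$ is integrable, and $\int y^2w_1^2\le C\|w_1\|_E^2$. Equations (\ref{BR}) and (\ref{hardy}) and the Cauchy-Schwarz inequality give
\beq
|\la\psi,B^{-1}R\ra|\le C\ep^{3/2}\big(\|\psi\|+|\bar\psi|\big).
\label{cross}
\eeq
To handle the last term of Eq. (\ref{chi}), we note that $\la1,B^{-1}1\ra\ge\la1,1\ra^2/\la1,B1\ra\ge c$, and that Eq. (\ref{coer}) gives
\beq
\la\psi,B^{-1}\psi\ra\le C\int\rho\,\psi^2/y .
\label{Binv}
\eeq
Using Eq. (\ref{cross}) also for $\psi=1$, and choosing otherwise the representative with $\bar\psi=0$, we obtain $\chi(R,R)=\la R,B^{-1}R\ra+O(\ep^3)$ and $|\chi(\psi,R)|\le C\ep^{3/2}\|\psi\|$. Equations (\ref{id1}) and (\ref{id2}) thus become
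\begin{gather}
\|(K-\Lambda^{-1})\phi\|\le C\ep^{3/2},\label{res}\\
\big(\phi,(K-\Lambda^{-1})\phi\big)=-\Lambda^{-2}\big(\ep^2{\cal V}+\gamma\,\ep^{7/3}{\cal S}\big)+O(\ep^3).\label{ritz}
\end{gather}

\section{Completeness of the spectrum}

We must still exclude additional low-frequency modes living in the layer. We do so by showing that $\Omega_j^2\to\Lambda_j$ for each $j$. The min-max principle on the span of $\phi_1,\dots,\phi_j$, with Eqs. (\ref{res}) and (\ref{mom}), gives $\liminf\Omega_j^{-2}\ge\Lambda_j^{-1}$.

For the converse, choose $\psi$ in the span of the first $j$ eigenfunctions of $K$, with $\|\psi\|=1$, $\bar\psi=0$ and $(\psi,\phi_i)=0$ for $i<j$. Then $\Omega_j^{-2}\le\chi(\psi,\psi)$. By Eqs. (\ref{bounds}) and (\ref{hardy}), every sequence $\ep\to0$ has a subsequence along which $\psi\to\psi_0$, weakly in $H^1$ and strongly in $L^2$ on compact subsets of $D$. Since $Pu\to P\max(X,0)^{3/4}$ in $L^2$, the limit satisfies
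\beq
\int_DX^{3/2}|\nabla\psi_0|^2\le1,\qquad \int_DX^{-1/2}\psi_0^2<\infty,\qquad
\int_DX^{3/2}\nabla\psi_0\cdot\nabla\phi_i=0\quad(i<j).
\label{limit}
\eeq
We expand $\psi_0=\beta_0+\sum\beta_i\phi_i$, with $\int_DX^{1/2}\phi_i^2=1$. Integration by parts gives $\int_DX^{3/2}\nabla\psi_0\cdot\nabla\phi_i=3\Lambda_i\beta_i$; there is no boundary term, by the second bound in Eq. (\ref{limit}). Thus $\beta_i=0$ for $0<i<j$, and Bessel's inequality for the gradients gives $3\sum\Lambda_i\beta_i^2\le1$.

We split $\psi-\beta_0$ into its parts in $X>\eta$ and $X<\eta$, for a small fixed $\eta>0$. For the first part we use $B\ge u^{4/3}/3$. For the second, Eqs. (\ref{Binv}) and (\ref{hardy}) bound the form of $B^{-1}$ by $C(\eta+\delta)$. Letting $\ep\to0$ and then $\eta\to0$,
\beq
\limsup\Omega_j^{-2}\le3\int_DX^{1/2}(\psi_0-\beta_0)^2=3\sum_{i\ge j}\beta_i^2\le\Lambda_j^{-1}.
\eeq

The proof ends with the usual quadratic residual argument \cite{kato}. Let $\Lambda$ have multiplicity $p$. Exactly $p$ eigenvalues of $K$ tend to $\Lambda^{-1}$, and the others stay at a distance at least $c$. Let $\Pi$ be the spectral projection on the former. For $\phi$ of unit norm in the TF eigenspace, Eq. (\ref{res}) gives $\|(1-\Pi)\phi\|\le C\ep^{3/2}$. Hence $\Pi$ maps this eigenspace onto its range, and changes both $\|\phi\|^2$ and $(\phi,(K-\Lambda^{-1})\phi)$ by $O(\ep^3)$. The $p$ numbers $\Omega^{-2}-\Lambda^{-1}$ are therefore, up to $O(\ep^3)$, the eigenvalues of the form (\ref{ritz}) relative to $\|\phi\|^2={\cal N}+O(\ep^{5/3})$. Inverting, we obtain the main result. Since $K$ and ${\cal H}$ commute with the symmetries of the trap, the argument applies unchanged in each sector.

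\section{Spherical trap and scissors mode}

For $\omega_i=1$ the TF modes are \cite{bruun}
\beq
\phi=r^lY_{lm}\,p(X),\qquad p={}_2F_1(-k,k+l+2;\tfrac32;X),\qquad
\Lambda=l+\tfrac43k(k+l+2),
\label{TF}
\eeq
where $k$ is the number of radial nodes, $(k,l)\ne(0,0)$, and $Y_{lm}$ is a real normalized spherical harmonic. Each eigenvalue is simple in its sector. With $J=l(l+1)$, the main result becomes
\beq
\Omega_{kl}^2=\Lambda+a_{kl}\,\ep^2+\gamma\,b_{kl}\,\ep^{7/3}+O(\ep^3),
\label{sph}
\eeq
where
\begin{align}
a_{kl}&=\frac3{35}(2k+l+2)\Big[3\Lambda(\Lambda+1)(\Lambda-4)+(32\Lambda-23)J\Big],\label{akl}\\
b_{kl}&=\frac{2^{13/3}}{63\pi}(2k+l+2)\,G_{kl}\Big[2\Lambda(2\Lambda-5)(\Lambda-4)+9(5\Lambda-6)J\Big],\label{bkl}
\end{align}
and $G_{kl}=\Gamma(k+\frac32)\,(k+l+1)!/[\,k!\,\Gamma(k+l+\frac32)]$.

To derive these formulas we set $\vartheta={\bf x}\cdot\nabla$ and $\tau={\bf x}\cdot T{\bf x}$. The eigenvalue equation, its Laplacian, and the definitions of $d$ and $\tau$ read
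\begin{gather*}
\vartheta\phi-\tfrac13Xd=\Lambda\phi,\qquad X\Delta d=7\vartheta d-3(\Lambda-4)d,\\
r^2d=(\vartheta^2+\vartheta-J)\phi,\qquad \tau=\tfrac23r^2d-2\vartheta\phi+J\phi .
\end{gather*}
Let $d_0,d_1,\tau_0,\tau_1$ be the values of $d,\vartheta d,\tau,\vartheta\tau$ at $r=1$, in units of $Y_{lm}$. In the same units $\phi=1$, $\vartheta\phi=\Lambda$ and $\vartheta^2\phi=\Lambda^2-\frac23d_0$, so that
\beq
\begin{gathered}
d_0=\tfrac35(\Lambda^2+\Lambda-J),\qquad d_1=\tfrac37(\Lambda-4)d_0,\\
\tau_0=\tfrac15(2\Lambda^2-8\Lambda+3J),\qquad \tau_1=\tfrac1{21}(6\Lambda+32)d_0-2\Lambda^2+J\Lambda .
\end{gathered}
\label{bdry}
\eeq
On the unit sphere $M_\perp=2T{\bf x}\cdot S{\bf x}-\nabla\phi\cdot\nabla\tau+2\nabla\phi\cdot T{\bf x}-\frac23(\vartheta\phi)(\vartheta d)$. The tangential parts of $S{\bf x}$ and $T{\bf x}$ both equal $(\Lambda-1)\nabla Y_{lm}$. Hence
\beq
\begin{split}
2^{-4/3}{\cal S}&=\tfrac73\tau_0^2+\big(\tfrac23d_0+2\Lambda-J\big)\tau_0+2\Lambda(\Lambda-1)J-\Lambda\tau_1-\tfrac23\Lambda d_1\\
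&=\tfrac1{21}\Lambda\big[2\Lambda(2\Lambda-5)(\Lambda-4)+9(5\Lambda-6)J\big].
\end{split}
\eeq
The norm of the Jacobi polynomial $p$ gives ${\cal N}=3\Lambda\int_DX^{1/2}\phi^2=3\pi\Lambda/[8(2k+l+2)G_{kl}]$, and Eq. (\ref{bkl}) follows.

For the bulk term we reverse the integrations by parts leading to Eq. (\ref{parts}), with $u$ replaced by $\max(X,0)^s$. They are valid for large $s$, and both sides continue analytically to $s=3/4$, where there is no pole. Since $uA\phi$ becomes $3\Lambda X^{-1/4}\phi$, we get
\beq
{\cal V}=3\Lambda\int_DX^{1/2}\phi\,\Big[-\frac{3\tau}{4X^2}-\frac{3\vartheta d}{2X}+\frac{\Delta d}4\Big],
\eeq
where divergent integrals are understood by this continuation. The bracket is $r^lY_{lm}$ times
\[
-\tfrac34\tau_0\,X^{-2}-\big[\tfrac38(l\tau_0-\tau_1)+\tfrac32d_1\big]X^{-1}
+\mbox{(a polynomial in $X$ of degree $<k$)},
\]
and the polynomial drops out by orthogonality. The integrals $I_s=\int_0^1X^{s+1/2}(1-X)^{l+1/2}p\,dX$ satisfy
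\[
I_{-1}=2(2k+l+2)\int_0^1X^{1/2}(1-X)^{l+1/2}p^2\,dX,\qquad I_{-2}=-\tfrac12(3\Lambda+l+4)I_{-1}.
\]
The first relation comes from integrating the derivative of $X^{1/2}(1-X)^{l+3/2}p^2$ and using orthogonality. The second comes from the symmetry of ${\cal H}$ between $\phi$ and $r^lY_{lm}X^s$, which gives $\Lambda I_s=[l+\frac43s(s+l+2)]I_s-\frac43s(s+\frac12)I_{s-1}$. Therefore
\[
a_{kl}=\tfrac34(2k+l+2)\big[\tau_1+(3\Lambda+4)\tau_0-4d_1\big],
\]
which with Eq. (\ref{bdry}) is Eq. (\ref{akl}).

Both coefficients vanish for the dipole mode ($\Lambda=1$, $J=2$) and for the breathing mode ($\Lambda=4$, $J=0$), whose frequencies are known exactly \cite{castin}. For the modes without radial nodes they reduce to
\beq
a_{0l}=3(l-1)l(l+1)(l+2),\qquad
b_{0l}=\frac{2^{10/3}\,l(l-1)(7l+2)\,(l+2)!}{9\sqrt\pi\,\Gamma(l+\frac32)} .
\eeq
All the remaining modes have $\Lambda>4$. Thus, apart from the two protected modes, the bulk term always raises the frequency and the surface term always lowers it.

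The value of $\gamma$ can be taken from Ref. \cite{le}, where the surface energy
\[
K_s=\int\big[{\cal G}(\nu)-{\cal G}(\max(z,0)^{3/4})\big]dz,\qquad
{\cal G}(f)=f'^2-zf^2+\tfrac35f^{10/3},
\]
is found numerically to be $-0.66225$. Under $\nu\to t^{-3/4}\nu(tz)$ this integral becomes $t^{-1/2}\gamma+t^{-7/2}(K_s-\gamma)$. It is stationary at $t=1$ by Eqs. (\ref{nu}) and (\ref{tails}), so $\gamma=\frac76K_s\simeq-0.7726$. This is our only numerical input, and the proof does not use it. For the quadrupole mode we obtain
\beq
\Omega_{02}^2=2+72\,\ep^2+\frac{2^{43/3}}{45\pi}\,\gamma\,\ep^{7/3}+O(\ep^3).
\eeq
With the values $\xi=0.40$ and $\lambda=1/4$ of Ref. \cite{source}, and with rounded coefficients, this reads
\beq
\Omega_{02}^2=2+5.41\,N^{-2/3}-5.50\,N^{-7/9}+O(N^{-1}).
\eeq
The surface term is $47\%$ of the bulk term at $N=10^3$ and $22\%$ at $N=10^6$. For the same parameters the Gaussian formula of Ref. \cite{source} gives $2+2.26\,N^{-2/3}+O(N^{-4/3})$, so it misses both the leading coefficient and the power $N^{-7/9}$. Even the sum-rule estimate \cite{stringari}, evaluated with the exact ground state, is not sufficient. It keeps only Eq. (\ref{first}), and reproduces $15/16$ of the quadrupole surface term.

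As an anisotropic example we take the scissors mode $\phi=x_1x_2$. It has no nodes in a quadrant, so it is the lowest mode of its parity sector and is simple there. Here $d=0$, $M_0=0$, $M=2\,{\rm diag}(1,1,0)$, $T_\perp=2e_1e_2$ and ${\cal N}=\pi^2(\omega_1^{-2}+\omega_2^{-2})/64$. Equation (\ref{main}) gives
\beq
\begin{split}
\Omega_{sc}^2={}&\omega_1^2+\omega_2^2+72\,\omega_1^2\omega_2^2\,\ep^2\\
&+\gamma\,\ep^{7/3}\,\frac{128\,\omega_1^2\omega_2^2}{\pi^2(\omega_1^2+\omega_2^2)}
\oint_{\partial D}|\nabla X|^{4/3}\Big(e_1^2+e_2^2+\tfrac23e_1^2e_2^2\Big)+O(\ep^3).
\end{split}
\eeq
For $\omega_1=\omega_2$ this is the radial quadrupole mode of an axially symmetric trap.

\section{Conclusions}

We have proved that the ETF spectrum of the harmonically trapped unitary Fermi gas converges to the TF spectrum, and we have determined the two leading corrections for every mode. The bulk correction is fixed by $\lambda/\xi$. The surface correction involves in addition the single constant $\gamma$, and it is smaller only by a factor of order $N^{-1/9}$. A determination of $\lambda$ from collective frequencies should therefore include both terms.

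The result concerns a fixed mode and a fixed trap shape as $N\to\infty$, and we have not estimated the constant in the remainder. It is a statement about the zero-temperature ETF equations. The general effective theory contains a second gradient term, depending on the velocity strain \cite{manes,comaron}, and the edge of the real gas need not follow Eq. (\ref{nu}). The weight $|\nabla X|^{4/3}$ in Eq. (\ref{S}) is, however, that of the leading edge operator of Ref. \cite{hellerman}. This suggests that the mode dependence in Eq. (\ref{bkl}) holds beyond the ETF model, with a different value of $\gamma$. Establishing this from a microscopic theory of the edge is an open problem.

\end{document}
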